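\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Lsa}{\mathfrak{L}_{sa}[H]}
\newcommand{\Hau}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\brt}[1]{\langle #1\rangle}

\begin{document}
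\title{Optimal weights for Laplace eigenvalues via convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vinokurov's theorem that every nonatomic measure maximizing the $k$th normalized Laplace eigenvalue is the energy density of a harmonic map into a sphere. No eigenvalue is differentiated. The map comes from one application of the Hahn--Banach theorem on a fixed subspace of codimension at most $k$, and the eigenvalue equation is the equality case of an inequality. We also prove the regularity assertions of the theorem and extend them up to a smooth boundary. Independently, we derive Vinokurov's first-variation formula directly from the min-max principle, without its spectral gap assumption.
\end{abstract}
\tableofcontents

\section{Introduction and main results}

\subsection{Optimal weights for Laplace eigenvalues}

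Let $(M,g)$ be a Riemannian manifold of dimension $d\geq2$, and let $\Omega\subset M$ be a bounded connected \emph{continuous} domain, meaning that $\Omega$ is locally the epigraph of a continuous function. A closed manifold $\Omega=M$ is allowed. For such domains, $\Lip(\Om)$ is dense in $H^1(\Omega)$ and $H^1(\Omega)\to L^2(\Omega)$ is compact; see \cite[Theorem~1.1.6/2]{Maz} and \cite[Theorem~V.4.17]{EE}. We write $\Delta=\d^*\d$ and $E[\phi]=\int_\Omega|\d\phi|^2$, and we regard integrable functions as measures by means of the volume form.

Denote by $\mathcal{M}^c_+(\Om)$ the set of nonzero nonatomic positive Radon measures on $\Om$. For $\mu\in\mathcal{M}^c_+(\Om)$ and $k\geq1$, put
\begin{equation}\label{eq:eigen}
\lambda_k(\mu)=\inf_{\substack{V\subset\Lip(\Om)\\ \dim V=k+1}}\ \sup_{\phi\in V\setminus\{0\}}\frac{E[\phi]}{\int_{\Om}\phi^2\,\d\mu}<\infty,
\qquad \bl_k(\mu)=\mu(\Om)\lambda_k(\mu),
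\end{equation}
and let $\Lambda_k(\Omega,g)=\sup_\mu\bl_k(\mu)$. The volume measure shows that $\Lambda_k(\Omega,g)>0$.

Kokarev \cite{Kok} studied this problem on surfaces and asked how regular the maximizers are. Karpukhin and Stern \cite{KS1,KS2} related them to harmonic maps for the lowest eigenvalues in low dimensions, assuming that $H^1\to L^2(\mu)$ is compact. Under the same assumption, Ambrosio and Siclari \cite{AS} treated all $k$ and $d$. Vinokurov dealt first with $\mu\in L^1$ \cite{Vin2} and then with arbitrary maximizers \cite[Theorem~1.1]{Vin3}. The following statement contains the latter theorem. Here $\Sph^\infty$ is the unit sphere of $\ell^2$, a map $u\in H^1(\Omega,\Sph^\infty)$ is \emph{harmonic} if $\Delta u=|\d u|^2u$ weakly, and a set of negative dimension is empty.

\begin{theorem}\label{thm:main}
Let $\Omega$ be as above, and let $\mu\in\mathcal{M}^c_+(\Om)$ satisfy $\bl_k(\mu)=\Lambda_k(\Omega,g)$ for some $k\geq1$. Then there is a harmonic map $u\in H^1(\Omega,\Sph^\infty)$ with
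\[
\Delta u=\lambda_k(\mu)\,u\mu\quad\text{in }H^1(\Omega)^*,\qquad \lambda_k(\mu)\,\mu=|\d u|^2 .
\]
It is smooth in $\Omega$ outside a relatively closed set of Hausdorff dimension at most $d-7$. If $\partial\Omega$ is empty or smooth, then moreover:
\begin{itemize}
\item $u$ is smooth on $\Om$ outside a closed set of Hausdorff dimension at most $d-7$;
\item $u$ takes values in a finite-dimensional sphere $\Sph^n\subset\Sph^\infty$;
\item $u\in C^\infty(\Om,\Sph^n)$ if $d\leq 6$ or if $H^1(\Omega)\to L^2(\mu)$ is compact.
\end{itemize}
\end{theorem}

\begin{remark}
For $\partial\Omega\neq\varnothing$, the three additional conclusions are obtained in \cite{Vin3} when $H^1(\Omega)\to L^2(\mu)$ is compact. Without compactness, they are anticipated in \cite[Remarks~1.3 and~1.7]{Vin3}. The theorem also holds for local maximizers; see Remark~\ref{rem:local}.
\end{remark}

\subsection{The first-variation formula}

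In \cite{Vin3}, the map $u$ is produced from a formula for the Clarke subdifferential of an eigenvalue. Our proof of Theorem~\ref{thm:main} does not use that formula. Since it is of interest in itself, we give a short proof of it as well.

Let $\Lsa$ be the space of bounded self-adjoint operators on a complex Hilbert space $H$ of dimension at least $k$. For $S\in\Lsa$, let $E_I(S)$ be the spectral subspace of an interval $I$, and let
\[
\lambda_k(S)=\sup_{\dim V=k}\ \inf_{x\in V,\ \|x\|=1}\brt{Sx,x}.
\]
This is a $1$-Lipschitz function of $S$. Its Clarke subdifferential $\partial_c\lambda_k(S)$ consists of the functionals $\omega\in\Lsa^*$ such that, for all $T\in\Lsa$,
\[
\omega(T)\leq\lambda_k^\circ(S;T):=\limsup_{S'\to S,\ t\downarrow0}\frac{\lambda_k(S'+tT)-\lambda_k(S')}{t}.
\]
A \emph{state} is a positive functional of norm $1$. It is \emph{supported} on a closed subspace with orthogonal projection $P$ if $\omega(T)=\omega(PTP)$ for all $T$. We write $x\otimes x$ for the functional $T\mapsto\brt{Tx,x}$.

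\begin{theorem}\label{thm:clarke}
Let $S\in\Lsa$, $\lambda=\lambda_k(S)$, and $E_\epsilon=E_{(\lambda-\epsilon,\lambda]}(S)$. Then
\begin{align*}
\partial_c\lambda_k(S)&=\{\text{states supported on }E_\epsilon\text{ for every }\epsilon>0\}\\
&=\bigcap_{\epsilon>0}\overline{\operatorname{co}}^{\,w^*}\{x\otimes x \mid x\in E_\epsilon,\ \|x\|=1\}.
\end{align*}
\end{theorem}

This is \cite[Theorem~1.14]{Vin3} with the assumption $\lambda_k(S)<\lambda_{k-1}(S)$ removed. For matrices, the formula is due to Hiriart-Urruty and Lewis \cite{HL}.

\subsection{Discussion of the proofs}

The usual route to a sphere-valued eigenmap goes back to \cite{Nad,EI}: one computes the first variation of $\lambda_k$ and then applies convexity to squares of eigenfunctions. For a general measure, $\lambda_k$ may lie in the essential spectrum, and it is not known in advance that an eigenfunction exists. To deal with this, \cite{Vin3} computes the subdifferential in the dual of $\Lsa$, transfers it to pairs of quadratic forms, restricts it to compact perturbations, and applies Clarke's multiplier rule.

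We bypass all of these steps by replacing the eigenspace with a larger space. Normalize $\lambda_k(\mu)=1$. Then $\int\phi^2\,\d\mu\leq E[\phi]$ on a subspace $W$ of codimension at most $k$. Any other weight that satisfies this inequality on the \emph{same} $W$ has $\lambda_k\geq1$, so its mass is at most that of $\mu$. Thus $\mu$ solves a problem with a linear objective and linear constraints. The dual problem asks for a map $u$ with components in $W$ such that $|u|\geq1$ and $E[u]\leq\mu(\Om)$. For such a map,
\[
\mu(\Om)\leq\int|u|^2\,\d\mu\leq E[u]\leq\mu(\Om),
\]
and equality forces the components to be eigenfunctions. The whole argument is Section~\ref{sec:core}, together with two elementary lemmas.

Duality between first-eigenvalue problems and problems for maps is known for graphs \cite{GHW} and for Bakry--\'Emery Laplacians \cite{Nay}. Separation from the set $\{f\geq1\}$ in $L^1$ is used in \cite[Section~3]{AS}, where it is applied to a finite-dimensional eigenspace after a perturbation expansion. Lemma~\ref{lem:local} is a standard finite-index argument (cf.\ \cite{Fis,Vin1,Vin3}), and Lemma~\ref{lem:compact} is an elementary form of the compactness of trace-class tensors exploited in \cite{Vin1}.

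For regularity, \cite{Vin3} quotes the theory of $\Sph^\infty$-valued maps from \cite[Section~5]{Vin1} and a regularity theorem for free boundary harmonic maps. We prove what is needed in Sections~\ref{sec:reg} and~\ref{sec:stable}, so no result on harmonic maps is assumed. The scheme there is that of Federer \cite{Fed2} and Schoen--Uhlenbeck \cite{SU1,SU2}; see also \cite{KS2,Vin1}. It is shortened by the Caccioppoli inequality~\eqref{eq:cacc}, which makes strong $H^1$ convergence of blow-ups unnecessary. The finite-dimensionality statement is a relative of Devyver's theorem \cite{Dev} on kernels of operators of finite index.

\section{Preliminaries}

\subsection{The quadratic form of a measure}

Let $\mu\in\mathcal{M}^c_+(\Om)$ with $\lambda_k(\mu)=1$. Consider on $\Lip(\Om)$ the form
\[
Q[\phi,\psi]=\int_\Omega\brt{\d\phi,\d\psi}-\int_{\Om}\phi\psi\,\d\mu,\qquad Q[\phi]=Q[\phi,\phi].
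\]
Call a subspace \emph{negative} if $Q$ is negative definite on it. By~\eqref{eq:eigen}, negative subspaces have dimension at most $k$.

\begin{lemma}\label{lem:local}
Let $Z\subset\Om$ be a point, or a compact set with $\Hau^{d-2}(Z)=\mu(Z)=0$. Then $Z$ has a neighborhood $U$ in $\Om$ such that $Q[\phi]\geq0$ whenever $\supp\phi\subset U$.
\end{lemma}

\begin{proof}
The set $Z$ has zero capacity, so there are Lipschitz functions $0\leq\chi_j\leq1$ that vanish near $Z$, tend to $1$ off $Z$, and satisfy $E[\chi_j]\to0$. As $\mu(Z)=0$, we have $Q[\chi_j\phi]\to Q[\phi]$ for every Lipschitz $\phi$. Let $N$ be a negative subspace of the largest dimension. For large $j$, the subspace $\chi_jN$ is negative and has the same dimension. Let $U$ be a neighborhood of $Z$ on which $\chi_j=0$. A function supported in $U$ is $Q$-orthogonal to $\chi_jN$, so it cannot have $Q[\phi]<0$.
\end{proof}

Cover $\Om$ by finitely many such neighborhoods of points, and take a subordinate partition $\sum\eta_i^2=1$. Then
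\[
\int\phi^2\,\d\mu\leq\sum_i E[\eta_i\phi]\leq C\|\phi\|_{H^1}^2 .
\]
Hence restriction extends to a bounded map $H^1(\Omega)\to L^2(\mu)$, through which all integrals against $\mu$ are understood. By density, the bound on negative subspaces and Lemma~\ref{lem:local} remain true in $H^1(\Omega)$.

Applied componentwise to $u\in H^1(\Omega,\ell^2)$, this map commutes with composition with any Lipschitz map $F$ from $\ell^2$ to $\R$ or $\ell^2$. Indeed, if Lipschitz maps $u_j$ tend to $u$ in $H^1$, then $F(u_j)\to F(u)$ weakly in $H^1$ and strongly in $L^2(\mu)$.

\subsection{Compactness up to rotations}

A \emph{rotation} of $u\in H^1(\Omega,\ell^2)$ is a map $R\circ u$, where $R$ is a linear isometry into $\ell^2$, defined on a closed subspace containing the values of $u$. Rotations preserve $|u|$ and $|\d u|$, and each component of $R\circ u$ has the form $\brt{u,b}$ with $b\in\ell^2$.

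\begin{lemma}\label{lem:compact}
After a suitable rotation of each term, a bounded sequence in $H^1(\Omega,\ell^2)$ has a subsequence that converges weakly in $H^1$ and strongly in $L^2$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(f_i)$ of $L^2(\Omega)$, and let $P_j$ be the projection onto the span of $f_1,\dots,f_j$. Since $H^1(\Omega)\to L^2(\Omega)$ is compact, $\|u-P_ju\|_{L^2}\leq\delta_j\|u\|_{H^1}$ with $\delta_j\to0$. This holds for scalar functions and, by summation, for $\ell^2$-valued ones. Write $u=\sum f_ia_i$ with $a_i\in\ell^2$. By the Gram--Schmidt process, we can rotate $u$ so that $a_i\in\R^i\subset\ell^2$ for every $i$. Then $P_ju$ lies in a finite-dimensional space independent of $u$. The rotated sequence is therefore totally bounded in $L^2$.
\end{proof}

\subsection{Stable maps}

Let $D\subset\R^d$ be an open set with a Lipschitz Riemannian metric. We call $u\in H^1_{loc}(D,\Sph^\infty)$ \emph{stable} if
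\begin{equation}\label{eq:stable}
\Delta u=|\d u|^2u\qquad\text{and}\qquad\int|\d u|^2\phi^2\leq\int|\d\phi|^2
\end{equation}
for all compactly supported $\phi\in H^1(D)$. Let $\sing u$ be the relatively closed set of points near which $u$ is not Lipschitz, and put $\Theta(x,r)=r^{2-d}\int_{B_r(x)}|\d u|^2$.

\begin{proposition}\label{prop:stable}
If $u$ is stable, then $\sing u=\{x\mid\liminf_{r\to0}\Theta(x,r)>0\}$, and this set has Hausdorff dimension at most $d-7$.
\end{proposition}

For smooth metrics, this is known from \cite[Section~5]{Vin1}. A proof is given in Section~\ref{sec:stable}.

\section{Proofs of the main results}

\subsection{Abstract setting: Theorem~\ref{thm:clarke}}

Let $p_\epsilon(T)=\sup\{\brt{Tx,x}\mid x\in E_\epsilon,\ \|x\|=1\}$ and $p=\inf_\epsilon p_\epsilon$. By the Hahn--Banach theorem, $\omega\leq p_\epsilon$ exactly when $\omega$ lies in the weak-$*$ closed convex hull of the corresponding $x\otimes x$. Elements of this hull are states supported on $E_\epsilon$. Conversely, such states satisfy $\omega\leq p_\epsilon$, because $PTP\leq p_\epsilon(T)P$ for the projection $P$ onto $E_\epsilon$. So it suffices to prove that $\lambda_k^\circ(S;T)=p(T)$.

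We use the min-max principle in the following form: for every operator $A\in\Lsa$ and every $\delta>0$,
\begin{equation}\label{eq:minmax}
\dim E_{(\lambda_k(A),\infty)}(A)<k\leq\dim E_{(\lambda_k(A)-\delta,\infty)}(A).
\end{equation}

Let $S_n\to S$, $t_n\downarrow0$, and $S_n'=S_n+t_nT$. Put $\alpha_n=\lambda_k(S_n)$ and $\beta_n=\lambda_k(S_n')-t_n^2$. By~\eqref{eq:minmax}, there is a unit vector $x_n\in E_{(-\infty,\alpha_n]}(S_n)\cap E_{(\beta_n,\infty)}(S_n')$, and then
\[
\beta_n-\alpha_n\leq t_n\brt{Tx_n,x_n}.
\]
The operators $(S_n-\alpha_n)_+$ and $(S_n'-\beta_n)_-$ annihilate $x_n$ and converge in norm to $(S-\lambda)_+$ and $(S-\lambda)_-$. Hence $(S-\lambda)x_n\to0$. Since the spectrum of $S$ above $\lambda$ is a finite set, $\dist(x_n,E_\epsilon)\to0$ for each $\epsilon$. This gives $\lambda_k^\circ(S;T)\leq p(T)$.

For the converse, let $N=E_{(\lambda,\infty)}(S)$ and let $x\in E_\epsilon$ be a unit vector. By~\eqref{eq:minmax}, $x$ lies in a subspace $F\subset E_\epsilon$ of dimension $k-\dim N$. Define a block diagonal operator $S'$ to be $S$ on $N$, $\lambda+2\epsilon$ on $F\cap x^\perp$, $\lambda+\epsilon$ on $x$, and the compression of $S$ on $(N\oplus F)^\perp$. As $\|(S-\lambda)|_F\|\leq\epsilon$, we have $\|S'-S\|\leq4\epsilon$. For small $\epsilon$, the number $\lambda_k(S')=\lambda+\epsilon$ is a simple isolated eigenvalue with eigenvector $x$, so the derivative of $\lambda_k(S'+tT)$ at $t=0$ is $\brt{Tx,x}$. Choosing $x$ with $\brt{Tx,x}\geq p(T)-\epsilon$ and letting $\epsilon\to0$, we get $\lambda_k^\circ(S;T)\geq p(T)$. \qed

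\subsection{Eigenvalues of measures: Theorem~\ref{thm:main}}

\subsubsection{Construction of the harmonic map}\label{sec:core}

Rescale $\mu$ so that $\lambda_k(\mu)=1$, and put $\Lambda=\mu(\Om)=\Lambda_k(\Omega,g)$. Since $Q[1]<0$, there is a maximal negative subspace $N\subset H^1(\Omega)$ containing the constants. Let $W$ be its $Q$-orthogonal complement. Then
\[
H^1(\Omega)=N\oplus W,\qquad\dim N\leq k,\qquad Q\geq0\ \text{ on }W,
\]
the last property by maximality. As $W$ is closed and contains no nonzero constant, the Poincar\'e inequality $\|\phi\|_{H^1}^2\leq CE[\phi]$ holds on $W$.

\medskip\noindent\emph{Step 1: separation.} Consider
\[
K=\bigl\{|u|^2\bigm| u\in H^1(\Omega,\ell^2)\text{ has components in }W,\ E[u]\leq\Lambda\bigr\}\subset L^1(\Omega).
\]
This set is convex, since $t|u|^2+(1-t)|v|^2=|(\sqrt t\,u,\sqrt{1-t}\,v)|^2$. It is compact by Lemma~\ref{lem:compact}, since the conditions on $u$ are preserved by rotations and weak limits.

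We claim that $K$ meets the closed convex set $\{f\in L^1(\Omega)\mid f\geq1\}$. If not, the Hahn--Banach theorem gives $\rho\in L^\infty(\Omega)$ and $c\in\R$ with
\[
\max_{f\in K}\int_\Omega\rho f<c<\inf_{f\geq1}\int_\Omega\rho f.
\]
The right inequality forces $\rho\geq0$ and $c<\int\rho$. The left one gives $c>0$ and, with $f=\Lambda\phi^2/E[\phi]$,
\begin{equation}\label{eq:rho}
\Lambda\int_\Omega\rho\phi^2\leq c\,E[\phi]\qquad\forall\phi\in W.
\end{equation}
Every $(k+1)$-dimensional subspace of $\Lip(\Om)$ contains a nonzero element of $W$. Hence $\lambda_k(\rho)\geq\Lambda/c$ and $\bl_k(\rho)>\Lambda$, which is impossible. So there is a map $u$ with components $u^i\in W$ such that $E[u]\leq\Lambda$ and $|u|\geq1$ a.e.

\medskip\noindent\emph{Step 2: the equality case.} The function $(1-|u|)_+$ vanishes in $H^1(\Omega)$, hence also in $L^2(\mu)$. Therefore
\[
\Lambda\leq\int_{\Om}|u|^2\,\d\mu\leq E[u]\leq\Lambda .
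\]
It follows that $|u|=1$ $\mu$-a.e.\ and that $Q[u^i]=0$ for every $i$. A null vector of the nonnegative form $Q|_W$ is $Q$-orthogonal to $W$, and it is $Q$-orthogonal to $N$ by the definition of $W$. Thus $\Delta u=u\mu$ in $H^1(\Omega)^*$.

\medskip\noindent\emph{Step 3: the map is sphere-valued.} Let $v=u/\max(1,|u|)$. The projection onto the unit ball is $1$-Lipschitz, so $E[v]\leq E[u]$. The map $w=u-v$ vanishes $\mu$-a.e., so testing the equation with it gives $\int\brt{\d u,\d w}=0$, that is, $E[v]=E[u]+E[w]$. Hence $w$ is constant, and the constant is $0$. Thus $|u|=1$ a.e.\ in $\Omega$.

Finally, test the equation with $\phi u$, where $\phi\in\Lip(\Om)$. Since $\sum u^i\d u^i=0$, we obtain $\int\phi|\d u|^2=\int\phi\,\d\mu$. So $\mu=|\d u|^2$, and $u$ is harmonic.

\begin{remark}\label{rem:local}
Maximality was used only to exclude~\eqref{eq:rho}. Together with $Q|_W\geq0$, that inequality gives
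\[
\bl_k(\mu+t\rho)\geq\Lambda\,\frac{\Lambda+t\int\rho}{\Lambda+tc}>\Lambda=\bl_k(\mu)\qquad\forall t>0 .
\]
So it is enough to assume that $\lambda_k(\mu)>0$ and that $0$ is a local maximizer of $\rho\mapsto\bl_k(\mu+\rho)$ on $L^\infty_+(\Omega)$, as in \cite[Remark~1.2]{Vin3}.
\end{remark}

\subsubsection{Regularity and the dimension of the target}\label{sec:reg}

By Lemma~\ref{lem:local}, $u$ is stable near every point of $\Omega$. If $\partial\Omega$ is smooth, write $g=\d t^2+g_t$ in Fermi coordinates near a boundary point, and extend $g$ and $u$ evenly in $t$. The extended metric is Lipschitz. The extended map is stable near that point, because both conditions in~\eqref{eq:stable} hold on each half for test functions that need not vanish on $\{t=0\}$.

By Proposition~\ref{prop:stable}, $u$ is locally Lipschitz outside a closed set $Z$ of dimension at most $d-7$. This holds in $\Omega$ in general, and in $\Om$ if $\partial\Omega$ is smooth. Away from $Z$, apply the $W^{2,p}$ and Schauder estimates to
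\[
\Delta\brt{u,b}=|\d u|^2\brt{u,b},\qquad b\in\ell^2,\ |b|\leq1,
\]
with the Neumann condition on $\partial\Omega$. The bounds are uniform in $b$, so they are bounds for the $\ell^2$-valued map $u$. The usual bootstrap shows that $u$ is smooth off $Z$.

From now on, $\partial\Omega$ is empty or smooth. For $p\in\Om$, the functions $r^{1-d/2}(2-\dist(\cdot,p)/r)_+$ tend weakly to $0$ in $H^1(\Omega)$ as $r\to0$. If $H^1(\Omega)\to L^2(\mu)$ is compact, it follows that $r^{2-d}\mu(B_r(p))\to0$, and so $Z=\varnothing$ by Proposition~\ref{prop:stable}.

It remains to show that $\ker Q=\{\phi\in H^1(\Omega)\mid\Delta\phi=\phi\mu\}$ is finite-dimensional. The map $b\mapsto\brt{u,b}\in\ker Q$ will then have finite rank, which means that $u$ takes values in some $\Sph^n$.

Let $U\supset Z$ be given by Lemma~\ref{lem:local}, and shrink it so that $\overline U\neq\Om$. Take a cutoff $0\leq\chi\leq1$ supported in $U$ and equal to $1$ near $Z$. Solving a Neumann problem and adding a constant, we find a smooth $\zeta_0>0$ with $\Delta\zeta_0=-1$ on $U$ and zero normal derivative. Let $\zeta$ be a smooth function supported in $U$ and equal to $\zeta_0$ near $\supp\chi$. For $\phi\in\ker Q$, testing with $\chi^2\phi$ gives
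\[
Q[\chi|\phi|]=Q[\chi\phi]=\int|\d\chi|^2\phi^2 .
\]
Since $Q\geq0$ on functions supported in $U$, the Cauchy--Schwarz inequality yields
\[
\int_\Omega\chi|\phi|\leq-Q[\chi|\phi|,\zeta]\leq Q[\zeta]^{1/2}\Bigl(\int|\d\chi|^2\phi^2\Bigr)^{1/2}.
\]
Hence $\|\phi\|_{L^1(\Omega)}\leq C\sup_A|\phi|$, where $A=\supp(1-\chi)$ is a compact subset of $\Om\setminus Z$. The density of $\mu$ is smooth on $\Om\setminus Z$, so elliptic estimates show that the $L^1$-unit ball of $\ker Q$ is bounded and equicontinuous on $A$. This ball is therefore precompact in $L^1(\Omega)$, and $\dim\ker Q<\infty$. \qed

\subsection{Stable maps: Proposition~\ref{prop:stable}}\label{sec:stable}

The statement is local. After an affine change of coordinates and a scaling of the metric, we may assume that $\frac12\leq(g_{ij})\leq2$ and that the $g_{ij}$ are $1$-Lipschitz. These bounds and stability persist under the rescalings $y\mapsto x+ry$, $r\leq1$. Balls are Euclidean, and constants depend only on $d$.

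\medskip\noindent\emph{Step 1: a Caccioppoli inequality.} Let $a\in\Sph^\infty$ and $w=u-a$, so that $\brt{u,w}=\frac12|w|^2$. For a cutoff $\eta$, test the equation with $\eta^2w$ and then use stability:
\[
\int|\d(\eta w)|^2=\int|\d\eta|^2|w|^2+\frac12\int|\d u|^2|\eta w|^2\leq\int|\d\eta|^2|w|^2+\frac12\int|\d(\eta w)|^2 .
\]
Replacing an arbitrary $a\in\ell^2$ by a nearest point of $\Sph^\infty$ at most doubles $|u-a|$. Hence, for $B_{2r}(x)\subset D$,
\begin{equation}\label{eq:cacc}
\Theta(x,r)\leq Cr^{-d}\int_{B_{2r}(x)}|u-a|^2\qquad\forall a\in\ell^2 .
\end{equation}
In particular, $\Theta(x,r)\leq C$.

\medskip\noindent\emph{Step 2: there is $\epsilon>0$ such that $\Theta(x,r)\leq\epsilon$ implies $x\notin\sing u$.} This proves the first assertion of the proposition. Rescale so that $(x,r)=(0,1)$. We may assume $d\geq3$, since adding a dummy variable preserves stability. For Lipschitz coefficients, the Dirichlet Green function of $B_1$ satisfies
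\[
0\leq G(x,y)\leq C|x-y|^{2-d},\qquad|\nabla_xG(x,y)|\leq C|x-y|^{1-d};
\]
see \cite[Theorems~1.1 and~3.3]{GW}. Write $u=h+w$, where $\Delta h=0$ and $w\in H^1_0(B_1,\ell^2)$, and put $\Theta=\Theta(0,1)$. Then $|h|\leq1$ and $|\d h|^2\leq C\Theta$ on $B_{1/2}$. Moreover, $|w|\leq2$ and $|w(x)|\leq\int G(x,\cdot)|\d u|^2$. With $q=d/(d-1)$, this gives
\[
\int_{B_1}|w|^2\leq C\int_{B_1}|w|^q\leq C\Theta^q .
\]
By~\eqref{eq:cacc} with $a=h(0)$, we obtain
\[
\Theta(0,\theta)\leq C\bigl(\theta^2+\theta^{-d}\Theta^{q-1}\bigr)\Theta\qquad\text{for }\theta\leq\tfrac14 .
\]
Fix $\theta$ and then $\epsilon_0$ so that the right side is at most $\theta^{3/2}\Theta$ when $\Theta\leq\epsilon_0$. If $\Theta\leq2^{2-d}\epsilon_0$, we can iterate this estimate around every $x\in B_{1/2}$, and we get $\Theta(x,r)\leq Cr^{3/2}$ for $r\leq\frac12$. Summing over dyadic annuli,
\[
|\d w(x)|\leq C\int_{B_1}|x-y|^{1-d}|\d u(y)|^2\,\d y\leq C\sum_{j\geq0}2^{-j/2}\qquad\text{on }B_{1/2}.
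\]
So $u$ is Lipschitz on $B_{1/2}$.

\medskip\noindent\emph{Step 3: tangent cones.} By a \emph{cone} we mean a $0$-homogeneous stable map on Euclidean $\R^d$. Fix a point $p$, and choose coordinates with $p=0$ and $g_{ij}(0)=\delta_{ij}$. We first show that
\begin{equation}\label{eq:radial}
\int_{B_r}|x|^{2-d}|\partial_ru|^2<\infty\qquad\text{for small }r.
\end{equation}
This is clear if $d=2$, so let $d\geq3$. If $v$ is $\Sph^\infty$-valued and $w=v-u\in H^1_0(B_r,\ell^2)$, then $\brt{u,w}=-\frac12|w|^2$, and~\eqref{eq:stable} gives
\[
\int_{B_r}|\d v|^2-\int_{B_r}|\d u|^2=\int_{B_r}|\d w|^2-\int_{B_r}|\d u|^2|w|^2\geq0 .
\]
Take $v(x)=u(rx/|x|)$. In terms of the Euclidean quantities $I(r)=\int_{B_r}|\nabla u|^2$ and $J(r)=\int_{\partial B_r}|\partial_ru|^2$, we get $(d-2)I\leq(1+Cr)\,r\,(I'-J)$ for a.e.\ $r$. Hence
\[
r^{2-d}J\leq(r^{2-d}I)'+Cr^{2-d}I .
\]
Since $r^{2-d}I$ is bounded, \eqref{eq:radial} follows.

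Now let $r_j\to0$ and $u_j(y)=u(r_jy)$. By Step~1 and Lemma~\ref{lem:compact}, after rotations and along a subsequence, $u_j\to v$ weakly in $H^1(B_1,\ell^2)$ and strongly in $L^2$. So $|v|=1$, and $\partial_rv=0$ by~\eqref{eq:radial}. The rescaled metrics converge uniformly to the Euclidean one, and the inequality in~\eqref{eq:stable} passes to the limit by lower semicontinuity.

The equation passes to the limit by the device of \cite{Che,Sha}. It implies $\d^*(u_j^i\d u_j^l-u_j^l\d u_j^i)=0$, and therefore $\d^*(v^i\d v^l-v^l\d v^i)=0$. Testing this with $\phi v^i$ and summing over $i$ gives $\Delta v^l=|\d v|^2v^l$. Thus $v$ extends by homogeneity to a cone, which we call a \emph{tangent cone} at $p$. It has two further properties.

\begin{itemize}
\item[(a)] If $y_j\in\sing u_j$ and $y_j\to y\in B_1$, then $y\in\sing v$. Otherwise, \eqref{eq:cacc} with $a=v(y)$ and the $L^2$ convergence would make the scaled energy of $u_j$ on $B_r(y_j)$ less than $\epsilon$ for a small $r$ and all large $j$, contrary to Step~2. In particular, $v$ is nonconstant if $p\in\sing u$.
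\item[(b)] Put $V(u)=\{z\in\R^d\mid\partial_zu=0\}$. If $u$ is itself a cone with vertex $0$ and $v$ is a tangent cone at $p$, then $V(v)\supset V(u)+\R p$. Indeed, the maps $u_j(y)=u(p+r_jy)$ are invariant along $V(u)$ and satisfy $(p+r_jy)\cdot\nabla u_j=0$.
\end{itemize}

\noindent\emph{Step 4: every nonconstant cone $v$ has $\dim V(v)\leq d-7$.} It suffices to consider a nonconstant cone for which $V=V(v)$ has the largest dimension. By (a) and (b), $\sing v\subset V$, so $v$ is smooth off $V$ by the bootstrap of Section~\ref{sec:reg}. Write $\R^d=\R^{m+1}\times V$ and $v(x,z)=v_0(x/|x|)$. We have $m\geq1$, since an $H^1_{loc}$ map cannot jump across a hyperplane. The map $v_0\colon\Sph^m\to\Sph^\infty$ is smooth, and $\Delta v_0=F^2v_0$ with $F=|\d v_0|\not\equiv0$.

Test stability with $F(x/|x|)\,\xi(|x|)\,\psi(z/L)$, where $\xi\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty(V)$, and let $L\to\infty$. The sharp Hardy constant $\inf_\xi\int\xi'^2r^m\,\d r\big/\int\xi^2r^{m-2}\,\d r=(m-1)^2/4$ gives
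\begin{equation}\label{eq:hardy}
\int_{\Sph^m}F^4\leq\int_{\Sph^m}|\d F|^2+\frac{(m-1)^2}{4}\int_{\Sph^m}F^2 .
\end{equation}
The component of the Hessian $\nabla^2v_0$ along $v_0$ has trace $-F^2$, so its squared norm is at least $F^4/m$. The component orthogonal to $v_0$ has norm at least $|\d F|$, because $\d v_0\perp v_0$. Bochner's formula for the functions $v_0^i$, summed over $i$, now gives
\[
\int_{\Sph^m}\Bigl(|\d F|^2+\frac{F^4}{m}\Bigr)\leq\int_{\Sph^m}|\nabla^2v_0|^2=\int_{\Sph^m}\bigl(F^4-(m-1)F^2\bigr).
\]
Adding~\eqref{eq:hardy}, we find
\[
0<\frac1m\int_{\Sph^m}F^4\leq\frac{(m-1)(m-5)}{4}\int_{\Sph^m}F^2 .
\]
Thus $m\geq6$, and $\dim V=d-m-1\leq d-7$.

\medskip\noindent\emph{Step 5: dimension reduction.} Suppose that $\Hau^s(\sing u)>0$ for some $s\geq0$. We must show that $s\leq d-7$. By the density theorem \cite[2.10.19]{Fed1}, $\Hau^s$-almost every $p\in\sing u$ satisfies
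\[
\limsup_{r\to0}r^{-s}\,\Hau^s_\infty\bigl(\sing u\cap B_{r/2}(p)\bigr)>0,
\]
where $\Hau^s_\infty$ is the Hausdorff content. Form a tangent cone $v$ at such a point, along radii realizing the upper limit. By (a), any open cover of $\sing v\cap\overline{B_{1/2}}$ also covers $\sing u_j\cap\overline{B_{1/2}}$ for large $j$. Hence $\Hau^s(\sing v)>0$.

Among all cones with $\Hau^s(\sing v)>0$, choose one with $\dim V(v)$ largest. Then $\Hau^s(\sing v\setminus V(v))=0$, since otherwise the same construction at a point outside $V(v)$ would increase this dimension, by (b). So $\Hau^s(V(v))>0$, and Step~4 gives $s\leq\dim V(v)\leq d-7$. The case $s=0$ shows that $\sing u=\varnothing$ when $d\leq6$. \qed

\end{document}
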